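\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\sP}{\#{\mathbf P}}
\newcommand{\cvx}{\chi_{convex}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\vc}{\mathrm{vc}}

\begin{document}
\begin{frontmatter}
\title{On the Complexity of Counting Convex Colorings:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Goodall and S. Noble (2008) proved, by a chain of four reductions, that counting the convex $2$-colorings of a connected graph is $\sP$-complete. A. Goodall, M. Hermann, T. Kotek, J. Makowsky and S. Noble (2017) deduced that the convex coloring polynomial is $\sP$-hard to evaluate everywhere except at $0$ and $1$.

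We give a short proof of both statements. A universal vertex makes one of the two color classes connected automatically, and counting the choices for the other class yields the number of vertex covers of a given graph from a single evaluation. In a separate section we treat harmonious colorings, $DU(K_t)$-colorings and $mcc_t$-colorings. For the last of these we also settle the points outside $\N$, which those authors left open.
\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}
\label{se:intro}

A classical theorem of N. Linial \cite{Linial} states that evaluating the chromatic polynomial $\chi(G;X)$ takes polynomial time at $X=0,1,2$ and is $\sP$-hard at every other point. A. Goodall, M. Hermann, T. Kotek, J. Makowsky and S. Noble \cite{GHKMN} found similar dichotomies for other kinds of colorings. Their main result, and the one with the longest proof, concerns convex colorings. The aim of this paper is to simplify its proof.

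Graphs are finite, simple and have at least one vertex. We write $n(G)$ for the order of $G$, and $G\bowtie K_1$ for $G$ with a new vertex adjacent to all of $V(G)$. A set of vertices is \emph{connected} if it is empty or induces a connected subgraph. A \emph{split graph} is a graph whose vertex set is the union of a clique and an independent set.

\begin{examples}
A $k$-coloring of $G$ is any map $V(G)\to\{1,\dots,k\}$. It is
\begin{enumerate}[(i)]
\item \emph{convex} if every color class is connected;
\item \emph{harmonious} if it is proper and no pair of colors appears on two edges;
\item a \emph{$DU(K_t)$-coloring} if every monochromatic component is a copy of $K_t$;
\item an \emph{$mcc_t$-coloring} if every monochromatic component has order at most $t$.
\end{enumerate}
These colorings are counted by $\cvx(G;k)$, $\chi_{harm}(G;k)$, $\chi_{DU(K_t)}(G;k)$ and $\chi_{mcc_t}(G;k)$, respectively.
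\end{examples}

Each condition depends only on the partition of $V(G)$ into non-empty color classes. If $p_i$ admissible partitions have $i$ parts, the number of colorings is $\sum_{i=1}^{n(G)}p_i\,k_{(i)}$, where $k_{(i)}=k(k-1)\cdots(k-i+1)$. So all four functions are polynomials in $k$ of degree at most $n(G)$ which vanish at $0$, cf. \cite{KMZ}.

\subsection{The complexity spectrum of convex colorings}

As in \cite{GHKMN}, we fix a field $\F\supseteq\Q$ and charge unit cost for its arithmetic operations. For a graph polynomial $P$ and a fixed $a\in\F$, we denote by $P(-;a)$ the problem of computing $P(G;a)$ from $G$. Reductions are polynomial time Turing reductions, and $0\in\N$.

\begin{theorem}[{\cite{GN}, \cite[Theorems 3.5 and 3.6]{GHKMN}}]
\label{th:main}
\leavevmode
\begin{enumerate}[(i)]
\item $\cvx(-;2)$ is $\sP$-complete on connected graphs.
\item $\cvx(-;a)$ is computable in polynomial time for $a\in\{0,1\}$, and is $\sP$-hard for every $a\in\F-\{0,1\}$.
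\end{enumerate}
\end{theorem}

We shall see that both parts hold even for connected split graphs. The only result we quote in the proof is the hardness of the following problem.

\begin{framed}
\noindent
\textbf{Problem:} $\#$\textsc{Vertex Covers}\\
\textbf{Input:} Graph $H$.\\
\textbf{Output:} The number $\vc(H)$ of sets $S\subseteq V(H)$ which meet every edge.
\end{framed}

\begin{theorem}[L. Valiant, \cite{Valiant}]
\label{th:valiant}
$\#$\textsc{Vertex Covers} is $\sP$-complete.
\end{theorem}

Valiant states this for $\#$\textsc{Monotone 2-SAT}, which is the same problem with each edge $uv$ read as a clause $u\vee v$. It is also the starting point of \cite{GN,GHKMN}.

\subsection{Linial's Trick}

To pass from the point $2$ to the other points we use Linial's argument \cite{Linial}, as do the authors of \cite{GHKMN}.

\begin{lem}[Linial's Trick]
\label{le:linial}
Let $P(G;X)$ be a graph polynomial of degree at most $n(G)$. Suppose that, in time polynomial in $n(G)+j$, one can construct a graph $G_j$ with
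\[
P(G_j;k)=k_{(j)}\,P(G;k-j)\qquad\text{for all integers }k>j\geq 0.
\]
Then $P(-;2)$ reduces to $P(-;a)$ for every $a\in\F-\{0,1\}$.
\end{lem}

\begin{proof}
Both sides are polynomials in $k$, so the identity holds at $k=a$. If $a\in\N$, take $j=a-2$ and divide by $a_{(j)}=a!/2$. If $a\notin\N$, no $a_{(j)}$ vanishes. We then obtain $P(G;a-j)$ for $j=0,\dots,n(G)$, and $P(G;2)$ by interpolation.
\end{proof}

\subsection{Earlier work}

The proof of Theorem~\ref{th:main}(i) by A. Goodall and S. Noble \cite{GN}, reproduced in \cite[Section 4]{GHKMN}, views a convex coloring which uses two colors as a cocircuit, that is, a minimal edge cut. It reduces $\#$\textsc{Monotone 2-SAT} in turn to counting cuts of a given size, cocircuits of a given size, all cocircuits, and convex colorings. This takes three graph constructions and the solution of a Vandermonde system. L. Goldberg, R. Gysel and J. Lapinskas \cite{GGL} showed that counting cocircuits is hard on bipartite graphs, even approximately.

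We count connected sets instead of cuts. The closest earlier result is that of K. Sutner, A. Satyanarayana and C. Suffel \cite{SSS}, who proved in their work on network reliability that counting connected sets is $\sP$-complete, even on split graphs. We prove this in full below, and claim no novelty for it or for the kind of gadget used. H. Eto, T. Hanaka, Y. Kobayashi and Y. Kobayashi \cite[Theorem 10]{EHKK} use the same split graph, with a different number of copies of each edge, to show that finding a largest cocircuit is $\mathbf{NP}$-hard. A split graph with a universal vertex also occurs in \cite{DGLP}, for a different notion of convexity. Replicating a gadget and then rounding is a standard device.

Our contribution is to connect convex $2$-colorings with connected sets (Lemma~\ref{le:apex}). After this step, part (i) needs no cuts, no size constraints and no linear algebra.

\subsection*{Outline of the paper}

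Section~\ref{se:convex} proves Theorem~\ref{th:main}. Section~\ref{se:cases}, which is not needed for that theorem, treats the other three colorings above. Section~\ref{se:conclu} concludes with an open problem.

\section{Counting convex colorings: the proof}
\label{se:convex}

\subsection{Convex colorings and connected sets}

Let $\con(G)$ be the number of connected subsets of $V(G)$, including the empty set.

\begin{lem}
\label{le:apex}
For every graph $G$ we have $\cvx(G\bowtie K_1;2)=2\,\con(G)$.
\end{lem}

\begin{proof}
There are two choices for the color of the new vertex. Its color class is always connected, so the other class may be any connected subset of $V(G)$.
\end{proof}

\subsection{The reduction}

Let $H$ have $n$ vertices and $m$ edges. Form a split graph $H^*$ by making $V(H)$ a clique and adding, for each edge $uv$ of $H$, exactly $n$ new vertices whose only neighbors are $u$ and $v$. For $S\subseteq V(H)$, let $c(S)$ be the number of edges of $H$ which meet $S$.

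\begin{lem}
\label{le:count}
$\displaystyle \con(H^*)=nm+\sum_{S\subseteq V(H)}2^{\,n\,c(S)}$.
\end{lem}

\begin{proof}
We count the connected sets $U$ with $U\cap V(H)=S$. If $S\neq\emptyset$, then, as $S$ is a clique, $U$ is connected exactly when each new vertex in $U$ has a neighbor in $S$. There are $n\,c(S)$ new vertices with such a neighbor, giving $2^{\,n\,c(S)}$ sets. If $S=\emptyset$, then $U$ is independent, so it is empty or consists of one new vertex. This gives $2^0+nm$ sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Convexity can be tested in polynomial time, so the problem is in $\sP$.

In the sum of Lemma~\ref{le:count}, each vertex cover contributes $2^{nm}$. There are fewer than $2^n$ other sets, each contributing at most $2^{n(m-1)}$, so together they contribute less than $2^{nm}$. By Lemma~\ref{le:apex},
\begin{equation}
\label{eq:main}
\vc(H)=\left\lfloor\frac{\cvx(H^*\bowtie K_1;2)-2nm}{2^{nm+1}}\right\rfloor .
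\end{equation}
The connected split graph $H^*\bowtie K_1$ can be built in polynomial time, so Theorem~\ref{th:valiant} gives the hardness.
\end{proof}

\subsection{The remaining points}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
The value at $0$ is $0$. The value at $1$ is $1$ if $G$ is connected and $0$ otherwise.

Let $G_j$ be $G$ with $j$ isolated vertices added. In a convex coloring each of these is alone in its color class, so $\cvx(G_j;k)=k_{(j)}\,\cvx(G;k-j)$. Now apply Lemma~\ref{le:linial} and part (i).
\end{proof}

\begin{remark}
Disconnected graphs can be avoided in part (ii). Let $G^{(i)}$ be $G$ with $i$ leaves attached to one fixed vertex. A leaf either has the color of its neighbor or is alone in its class, so
\[
\cvx(G^{(i+1)};X)-\cvx(G^{(i)};X)=X\,\cvx(G^{(i)};X-1).
\]
Taking differences $j$ times gives
\[
\sum_{i=0}^{j}(-1)^{j-i}\binom ji\cvx(G^{(i)};X)=X_{(j)}\,\cvx(G;X-j).
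\]
Hence the query $G_j$ may be replaced by the queries $G^{(0)},\dots,G^{(j)}$. If $G=H^*\bowtie K_1$ and the leaves are attached to the added universal vertex, these are all connected split graphs.
\end{remark}

\section{Further case studies: Dichotomy theorems}
\label{se:cases}

In this section we also use Linial's theorem, as stated at the start of Section~\ref{se:intro}.

\subsection{Harmonious colorings}

\begin{theorem}[{\cite[Section 3.1]{GHKMN}}]
$\chi_{harm}(-;a)$ is computable in polynomial time for each fixed $a\in\N$, and is $\sP$-hard for every $a\in\F-\N$.
\end{theorem}

The algorithm below is that of \cite{GHKMN}. So is the gadget, except that we pad its clique, which makes their second construction unnecessary.

\begin{proof}
Let $a\in\N$. If $G$ has more than $\binom a2$ edges, the value is $0$. Otherwise at most $a(a-1)$ vertices are not isolated. We count their colorings exhaustively and multiply by $a$ for each isolated vertex.

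Let $a\notin\N$, let $G=(V,E)$, and let $N\geq|V|+|E|$. Take a clique of order $N$ containing distinct vertices $w_x$, $x\in V\cup E$. Form $S_N(G)$ by adding $V$ as an independent set and joining each $v\in V$ to $w_v$ and to all $w_e$ with $v\in e$.

A harmonious coloring uses $N$ colors on the clique, and every pair of them on its edges. Because of the edge $vw_v$, none of these colors is available for $v$. If $V$ receives only other colors, a pair of colors is repeated exactly when two vertices of $V$ with a common neighbor have the same color. Therefore
\[
\chi_{harm}(S_N(G);X)=X_{(N)}\,\chi(G;X-N).
\]
Since $a_{(N)}\neq0$, we obtain $\chi(G;a-N)$ for $|V|+1$ consecutive values of $N$, and then $\chi(G;3)$ by interpolation.
\end{proof}

\subsection{$DU(K_t)$-colorings and $mcc_t$-colorings}

\begin{theorem}
\label{th:mcc}
Let $t\geq2$, and let $P$ be $\chi_{DU(K_t)}$ or $\chi_{mcc_t}$. Then $P(-;a)$ is computable in polynomial time for $a\in\{0,1\}$, and is $\sP$-hard for every $a\in\F-\{0,1\}$.
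\end{theorem}

For $\chi_{DU(K_t)}$ this is proved in \cite[Section 3.3]{GHKMN}. For $\chi_{mcc_t}$, the case $a\in\N$ is proved in \cite[Section 5.2]{GHKMN}, and the other points are posed there as a problem. Those proofs use copies of $K_{2t}$ in reductions from two different satisfiability problems. We keep the copies of $K_{2t}$, but one reduction serves for both polynomials.

\begin{lem}
\label{le:two}
For $t\geq2$, both $\chi_{DU(K_t)}(-;2)$ and $\chi_{mcc_t}(-;2)$ are $\sP$-hard.
\end{lem}

\begin{proof}
We reduce from $\#$\textsc{Vertex Covers}. An isolated vertex only doubles $\vc(H)$, so assume that $H$ has none. We build $G$ from disjoint copies of $K_{2t}$, called blocks. For each $x\in V(H)\cup\{r\}$, where $r$ is a new symbol, take a block divided into halves $A_x$ and $B_x$. For each edge $e=uv$ take a block consisting of
\begin{itemize}
\item a vertex $e_u$ joined to all of $A_u$, and a vertex $e_v$ joined to all of $A_v$;
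\item $t-1$ vertices joined to all of $A_r$, and $t-2$ vertices joined to all of $B_r$;
\item one more vertex $z_e$.
\end{itemize}
In an $mcc_t$-coloring with two colors, each block has $t$ vertices of each color, and hence no edge between blocks is monochromatic. Conversely, a coloring with these two properties is a $DU(K_t)$-coloring, and so an $mcc_t$-coloring. Thus the two polynomials count the same $2$-colorings of $G$.

In such a coloring each $A_x$ is monochromatic, since its vertices have a common neighbor in another block, and $B_x$ has the other color. Suppose that $A_r$ has color $1$, and let $S$ be the set of $v\in V(H)$ for which $A_v$ has color $2$. The block of $e=uv$ is evenly divided if and only if exactly one of $e_u,e_v,z_e$ has color $2$. Now $e_u$ has color $2$ if and only if $u\notin S$, and likewise for $e_v$. So this block has one admissible coloring if $S$ meets $e$, and none otherwise. Allowing both colors for $A_r$, we find $2\,\vc(H)$ colorings.
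\end{proof}

\begin{lem}
\label{le:leaves}
For $t\geq2$ and $a\in\F-\{1\}$, $\chi(-;a)$ reduces to $\chi_{mcc_t}(-;a)$.
\end{lem}

\begin{proof}
Let $n=n(G)$, and let $G^{[j]}$ be $G$ with $j$ leaves attached to every vertex. Let $\pi$ range over the partitions of $V(G)$ into non-empty connected sets of size at most $t$, and let $G/\pi$ be the simple graph obtained by contracting each part.

Exactly $\chi(G/\pi;k)$ of the $k$-colorings of $G$ have the parts of $\pi$ as their monochromatic components. To extend one of them to an $mcc_t$-coloring of $G^{[j]}$, we choose for each $B\in\pi$ at most $t-|B|$ of its $j|B|$ leaves to share its color. Each remaining leaf has $k-1$ possible colors. This gives a polynomial identity in $k$. Substituting $a$ and dividing by $(a-1)^{jn}$, we get
\[
\frac{\chi_{mcc_t}(G^{[j]};a)}{(a-1)^{jn}}
=\sum_{\pi}\chi(G/\pi;a)\prod_{B\in\pi}\ \sum_{i=0}^{t-|B|}\binom{j|B|}{i}(a-1)^{-i}.
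\]
The right-hand side is a polynomial in $j$, in which the term of $\pi$ has degree at most $t|\pi|-n\leq(t-1)n$. Only the partition into singletons contributes to the coefficient of $j^{(t-1)n}$, which is therefore
\[
\frac{\chi(G;a)}{\bigl((t-1)!\,(a-1)^{t-1}\bigr)^{n}} .
\]
We find this coefficient by interpolation from $j=0,\dots,(t-1)n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mcc}]
The value at $0$ is $0$, and the value at $1$ is found by inspecting the components of $G$. Lemma~\ref{le:two} covers $a=2$. For $\chi_{mcc_t}$, Lemma~\ref{le:leaves} and Linial's theorem cover all other points.

For $\chi_{DU(K_t)}$ we follow \cite{GHKMN}. Form $G'$ by adding a copy of $K_t$ to $G$ and joining one of its vertices to all of $V(G)$. Any other vertex of the copy has degree $t-1$, so the copy must be a monochromatic component, and its color cannot occur in $G$. Thus $\chi_{DU(K_t)}(G';k)=k\,\chi_{DU(K_t)}(G;k-1)$. Repeating this $j$ times gives the graph $G_j$ required by Lemma~\ref{le:linial}.
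\end{proof}

\section{Conclusions and open problems}
\label{se:conclu}

The hardness of counting convex $2$-colorings comes down to Equation~\eqref{eq:main}, and Linial's Trick then yields the whole complexity spectrum. For $mcc_t$-colorings we did not need a version of that trick: we kept the evaluation point fixed and interpolated in the number of leaves. The full spectra of several other polynomials are asked for in \cite{GHKMN}, which suggests the following question.

\begin{problem}
Can interpolation in the size of a gadget, as in Lemma~\ref{le:leaves}, determine the full complexity spectrum for $H$-free colorings?
\end{problem}

\end{document}
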